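\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\V}{\mathbf{V}}
\newcommand{\W}{\mathbf{W}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\GG}{\mathbf{G}}
\newcommand{\Ab}{\mathbf{Ab}}
\newcommand{\I}{\mathbf{I}_3}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\FO}{\mathrm{FO}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\vT}{\mathsf{T}}
\newcommand{\vS}{\mathsf{S}}
\newcommand{\vE}{\mathsf{E}}
\newcommand{\dast}{\mathbin{\ast\ast}}
\DeclareMathOperator{\dom}{dom}

\begin{document}

\title{Block products of tame pseudovarieties\\ can be undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Many hierarchies of regular languages, among them the alternation
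hierarchy of two-variable logic, are obtained by iterating block
products or semidirect products of pseudovarieties. The general method
proposed for deciding such products is the basis theorem of Almeida and
Weil, which would imply that a product of tame pseudovarieties is
decidable. Its proof is valid only under additional hypotheses. We show
that both statements are false in general. If $\I$ is the pseudovariety
generated by the monoid of partial bijections of a three-element set
and $\Ab$ is the pseudovariety of abelian groups, then membership in
$\I\ast\Ab=\I\dast\Ab$ is undecidable.

As a consequence, definability is undecidable for a two-variable logic
of quantifier depth two. The proof uses three-colorings of abelian
covers of reversible automata, and it turns every aperiodic set of Wang
tiles into a counterexample to the basis theorem. A second construction
refutes the basis theorem when the right factor is the pseudovariety of
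all finite groups.
\end{abstract}

%%%%%%%%%%%%
\section{Introduction}

Deciding whether a regular language is definable in a given logic
usually comes down to a membership problem for a pseudovariety of finite
monoids. When the logic is built in layers, so is the pseudovariety. A
layer of quantifiers corresponds to a block product
$\V\dast\W$~\cite{Str94}, and a layer of temporal operators to a
semidirect product $\V\ast\W$~\cite{TW01}. For instance, the levels of
the alternation hierarchy of $\FO^2[{<}]$ are the iterated block
products of the $\mathcal{J}$-trivial monoids~\cite{Str11}. The levels
of Krohn--Rhodes complexity are iterated semidirect products of
aperiodic monoids and groups~\cite{RS09}. One would therefore like a
general theorem which derives the decidability of a product from
properties of its factors.

Decidability of the factors is not enough, as shown by
Rhodes~\cite{Rho99} and by Auinger and Steinberg~\cite{AS03}. In their
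examples, one factor is itself constructed from an unsolvable problem.
This left room for a positive result on well-behaved factors.

The candidate for such a result is the \emph{basis theorem} of Almeida
and Weil~\cite{AW98}. It describes pseudoidentities for $\V\ast\W$ and
$\V\dast\W$ in terms of finite graphs. It motivated the notions of
hyperdecidability~\cite{Alm99} and tameness~\cite{AS00}, and Almeida and
Steinberg~\cite{AS00} deduced from it that semidirect products of tame
pseudovarieties are decidable. A gap was later found in the proof of the
basis theorem. The theorem does hold when $\W$ is locally finite, and
when graphs with a bounded number of vertices suffice for $\V$,
see~\cite{RS09,Wei02}. To our knowledge, the general statement and its
consequence for tame pseudovarieties have both remained open.

Hierarchies have thus been settled one at a time. In the case of
$\FO^2[{<}]$, Straubing~\cite{Str11} could apply the results of Almeida
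and Weil to the second level only. Kufleitner and Weil~\cite{KW12}, who
point out this obstacle, decided all levels through a different
description by Mal'cev products, and Krebs and Straubing~\cite{KS12}
obtained an independent solution. Decidability of all levels of the
dot-depth hierarchy has recently been announced in~\cite{DD26}.

In this paper we show that the general theorem does not exist. Let $I_3$
be the monoid of all partial bijections of a three-element set, let $\I$
be the pseudovariety it generates, and let $\Ab$ be the pseudovariety of
finite abelian groups. Our main result is that $\I\ast\Ab=\I\dast\Ab$
has an undecidable membership problem. Neither factor hides any
difficulty: the first is generated by one monoid with $34$ elements, and
the second is tame~\cite{AD05}. We also give explicit monoids which
refute the basis theorem for this product, and a separate counterexample
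for products with the pseudovariety $\GG$ of all finite groups.

The proof is a reduction from the periodic domino problem~\cite{GK72}.
We encode constraints as coloring conditions in a membership problem, an
idea that Jackson and McKenzie~\cite{JM06} and Jackson~\cite{Jac15} used
to prove NP-hardness results for finitely generated varieties. As
in~\cite{Jac15}, the instances must have enough solutions to separate
all elements. The new point is that the factor $\Ab$ spreads the
constraints over a torus of unknown size.

%%%%%%%%%%%%
\section{Preliminaries}

Throughout, $A$ is a finite alphabet. Partial maps act on the right, and
$\dom(f)$ is the domain of $f$. A \emph{pseudovariety} is a class of
finite monoids closed under submonoids, quotients and finite direct
products.

\subsection{Algebra}

For words $u,v$ over some alphabet, we write $u\equiv_\V v$ if every
morphism into a monoid of $\V$ identifies $u$ and $v$. For $\V=\I$ it
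suffices to consider morphisms into $I_3$. In particular $\equiv_{\I}$
has finite index over every finite alphabet. The idempotents of $I_3$
are the partial identities.

The \emph{block product} of finite monoids $N$ and $G$ is the set
$N^{G\times G}\times G$ with the multiplication
\[
  (f,g)(f',g')=\bigl((s,t)\mapsto f(s,g't)\,f'(sg,t),\ gg'\bigr).
\]
The \emph{wreath product} is the submonoid in which $f$ does not depend
on its second argument. The pseudovariety $\V\dast\W$ (resp.\
$\V\ast\W$) consists of the divisors of block products (resp.\ wreath
products) with $N\in\V$ and $G\in\W$.

For a morphism $\eta\colon A^*\to G$ and a word $u=a_1\cdots a_k$, we
let $g_i=\eta(a_1\cdots a_i)$ and
\[
  u^\eta=(g_0,a_1)(g_1,a_2)\cdots(g_{k-1},a_k)\in(G\times A)^* .
\]
We use the following form of the wreath product principle,
see~\cite{Str94,Til87}.

\begin{lemma}\label{lem:wreath}
Let $\HH$ be a pseudovariety of groups and let $\varphi\colon A^*\to M$
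be a morphism onto a finite monoid. Each of the following conditions
implies the next, and for $\V=\I$ they are equivalent.
\begin{enumerate}
\item $M\in\V\ast\HH$.
\item $M\in\V\dast\HH$.
\item There is a morphism $\eta\colon A^*\to G$ with $G\in\HH$ such that
  $\eta(u)=\eta(v)$ and $u^\eta\equiv_\V v^\eta$ together imply
  $\varphi(u)=\varphi(v)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first implication is clear. If (2) holds, then $\varphi$ factors
through a morphism $\psi\colon a\mapsto(f_a,\eta(a))$ into the block
product of some $N\in\V$ and $G\in\HH$. The first component of $\psi(u)$
takes at $(s,t)$ the value
$\prod_i f_{a_i}(sg_{i-1},\,g_i^{-1}\eta(u)t)$. Once $s$, $t$ and
$\eta(u)$ are fixed, this is the image of $u^\eta$ under a morphism into
$N$. Hence (3) holds.

Assume (3) with $\V=\I$, and let $\theta$ be the projection of
$(G\times A)^*$ onto its quotient $F\in\I$ by $\equiv_{\I}$. Map each
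letter $a$ to $(g\mapsto\theta(g,a),\,\eta(a))$ in the wreath product of
$F$ and $G$. The image of $u$ determines $\theta(u^\eta)$ and $\eta(u)$,
and hence $\varphi(u)$. This gives (1).
\end{proof}

For $n\ge0$ let $G_n=(\Z/n\Z)^A$, so that $G_0=\Z^A$, and let
$\eta_n\colon A^*\to G_n$ count the occurrences of each letter. We
abbreviate $g+\eta_n(u)$ to $g+u$. Condition (3) passes from $\eta$ to
any morphism through which $\eta$ factors. Therefore, for $\HH=\Ab$, we
may always take $\eta=\eta_n$ with $n\ge1$.

\subsection{Logic}

A \emph{test} is a Boolean combination of formulas $\mathbf{a}(x)$ and
$\exists^{\,i \bmod n}y\colon y<x\wedge\mathbf{a}(y)$, where
$\exists^{\,i\bmod n}$ says that the number of witnesses is congruent to
$i$ modulo $n$. Consider tests $(\psi_f)_{f\in I_3}$ such that each
position of each word satisfies exactly one of them. They label the
positions with elements of $I_3$. The \emph{monoid quantifier} for
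$I_3$~\cite{BIS90} forms the sentence saying that the product of these
labels has a prescribed value. Let $\cL$ consist of the Boolean
combinations of such sentences and of sentences
$\exists^{\,i\bmod n}x\colon\mathbf{a}(x)$. This logic has two variables
and quantifier depth two.

The tests express exactly the properties of the letters of $u^{\eta_n}$,
for $n\ge1$. Thus a language is $\cL$-definable if and only if, for some
$n\ge1$, it is saturated by the finite index congruence given by
$\eta_n(u)=\eta_n(v)$ and $u^{\eta_n}\equiv_{\I}v^{\eta_n}$. By
Lemma~\ref{lem:wreath}, this holds if and only if its syntactic monoid
is in $\I\dast\Ab$.

\subsection{The Almeida--Weil approach to decidability}

A \emph{path identity} is a pair $p=p'$ of paths with the same endpoints
in a finite directed graph $\Gamma$. A category satisfies it if every
graph morphism from $\Gamma$ into the category gives $p$ and $p'$ the
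same value. The \emph{global} $g\V$ is the class of finite categories
which divide a monoid of $\V$~\cite{Til87}. Its members satisfy all path
identities with $p\equiv_\V p'$. A set of path identities is a
\emph{basis} of $g\V$ if the finite categories satisfying it are exactly
those of $g\V$.

For example, the set $\Sigma_3$ of all path identities with
$p\equiv_{\I}p'$ is a basis of $g\I$. Indeed, a finite category
satisfying $\Sigma_3$ is a quotient of the category of its paths modulo
$\equiv_{\I}$, and the latter maps faithfully into a monoid of $\I$.

We need the basis theorem of~\cite{AW98} only for bases made of path
identities, where it reads as follows.

\begin{quote}
\textbf{(AW)} Let $\Sigma$ be a basis of $g\V$. Then $\V\ast\W$ is
defined by the pseudoidentities $\pi_o\,\lambda(p)=\pi_o\,\lambda(p')$.
Here $p=p'$ ranges over $\Sigma$, the paths start at $o$, and $\pi$ and
$\lambda$ label the vertices and the edges of the graph with profinite
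words such that $\W$ satisfies $\pi_s\,\lambda(e)=\pi_t$ for every edge
$e\colon s\to t$.
\end{quote}

In the version for $\V\dast\W$, each vertex has a second label subject
to the dual condition, and both sides are multiplied on the right by the
second label of their last vertex.

Let $\varphi\colon A^*\to M$ be onto and let $\HH$ be a pseudovariety of
groups. A labeling $\ell$ of the edges of $\Gamma$ by elements of $M$ is
\emph{$\HH$-consistent} if, for every morphism $\eta\colon A^*\to G$
with $G\in\HH$, there are words $w_e$ and elements $g_s\in G$ such that
\[
  \varphi(w_e)=\ell(e)\quad\text{and}\quad g_s\,\eta(w_e)=g_t
  \qquad\text{for every edge } e\colon s\to t .
\]
We say that $M$ \emph{passes} $(\Sigma,\HH)$ if $\ell(p)=\ell(p')$ for
every identity $p=p'$ of $\Sigma$ and every $\HH$-consistent labeling
$\ell$ of its graph.

\begin{lemma}\label{lem:pass}
If $M$ passes $(\Sigma,\HH)$, then $M$ satisfies all pseudoidentities of
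\textup{(AW)} for $\W=\HH$, in both versions.
\end{lemma}

\begin{proof}
Lift a given evaluation of the variables in $M$ to $A^*$. For each
$\eta$ we obtain an evaluation in the finite monoid
$(\varphi,\eta)(A^*)$, under which $\lambda(e)$ takes the value of some
word $w_e$. Let $g_s$ be the value of $\pi_s$ in $G$. This shows that
the values in $M$ of the $\lambda(e)$ form an $\HH$-consistent labeling.
Hence $\lambda(p)$ and $\lambda(p')$ have the same value.
\end{proof}

\subsection{Tilings}

Let $\delta_0=(0,0)$, $\delta_1=(1,0)$ and $\delta_2=(0,1)$. A
\emph{tile set} is a nonempty finite set $\cT$ together with sets
$F_1,F_2\subseteq\cT\times\cT$ of forbidden pairs. A \emph{tiling} is a
map $\Z^2\to\cT$ such that, for all $x\in\Z^2$ and $i\in\{1,2\}$, the
tiles at $x$ and $x+\delta_i$ do not form a pair of $F_i$. It has
\emph{period} $m\ge0$ if it is invariant under $m\Z^2$, and it is
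\emph{periodic} if it has a period $m\ge1$. Note that every tiling has
period $0$. A tile set is \emph{aperiodic} if it has a tiling but no
periodic one. We rely on results of Berger~\cite{Ber66} and of Gurevich
and Koryakov~\cite{GK72}.

\begin{theorem}\label{thm:tiles}
Aperiodic tile sets exist. It is undecidable whether a given tile set
has a periodic tiling.
\end{theorem}

%%%%%%%%%%%%
\section{The product $\I\dast\Ab$ is undecidable}

We can now state our results.

\begin{theorem}\label{thm:main}
It is undecidable whether a given finite monoid belongs to
$\I\ast\Ab=\I\dast\Ab$.
\end{theorem}

\begin{corollary}
The semidirect product and the block product of two tame pseudovarieties
can be undecidable. Moreover, it is undecidable whether a given regular
language is definable in $\cL$.
\end{corollary}

\begin{proof}
The pseudovariety $\I$ is tame because its finitely generated free
objects are finite and computable, and $\Ab$ is tame by~\cite{AD05}.
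If $\varphi\colon A^*\to M$ is onto, then $M$ lies in a pseudovariety if
and only if the syntactic monoids of all languages $\varphi^{-1}(m)$ do.
An algorithm for $\cL$-definability would therefore decide $\I\dast\Ab$.
\end{proof}

\begin{theorem}\label{thm:basis}
Both versions of \textup{(AW)} fail in each of the following cases.
\begin{enumerate}
\item $\V=\I$ and $\W=\Ab$.
\item $\V$ is the pseudovariety $\V_0$ of aperiodic monoids defined in
  Section~\ref{sec:groups}, and $\W$ is any pseudovariety of groups
  containing cyclic groups of unbounded order, for instance $\GG$.
\end{enumerate}
\end{theorem}

Part (2) is proved in Section~\ref{sec:groups}. Everything else follows
from one construction.

\begin{proposition}\label{prp:main}
From a tile set $\cT$ one can compute a finite monoid $M$ with the
following properties.
\begin{enumerate}
\item $M\in\I\dast\Ab$ if and only if $\cT$ has a periodic tiling.
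\item If $\cT$ has a tiling, then $M$ passes $(\Sigma_3,\Ab)$.
\end{enumerate}
\end{proposition}

Theorem~\ref{thm:main} follows from the first property, in view of
Theorem~\ref{thm:tiles} and Lemma~\ref{lem:wreath}. If $\cT$ is
aperiodic, then $M$ lies outside the product, and yet it satisfies all
pseudoidentities of (AW) by Lemma~\ref{lem:pass}. This is
Theorem~\ref{thm:basis}\,(1).

We prepare the proof of Proposition~\ref{prp:main} by translating
membership in $\I\dast\Ab$ into a coloring problem.

\subsection{Some lemmas on reversible automata}

In this section, $\cA$ is a strongly connected finite automaton with
state set $Q$ in which every letter of $A$ acts as a partial injection.
We let $\varphi\colon A^*\to M$ be the morphism onto its transition
monoid.

For $n\ge0$, the \emph{cover} $Q\times G_n$ has a transition from
$(q,g)$ to $(qa,g+a)$ whenever $q\in\dom(a)$. Let
$D\subseteq Q\times G_n$ be closed under these transitions. A
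\emph{coloring} of $D$ is a map $\chi\colon D\to\{1,2,3\}$ such that
\begin{equation}\label{eq:col}
  \chi(q,g)=\chi(q',g)\iff\chi(qa,g+a)=\chi(q'a,g+a)
\end{equation}
whenever $(q,g),(q',g)\in D$ and $q,q'\in\dom(a)$. By induction,
\eqref{eq:col} holds for words in place of letters.

We call $\cA$ \emph{$n$-separable} if the following holds whenever
$U\subseteq Q$ is a singleton or the domain of a letter: for every state
$q\notin U$, some coloring $\chi$ of $Q\times G_n$ satisfies
$\chi(q,0)\notin\chi(U,0)$. Translates of colorings are colorings, so
$0$ may then be replaced by any element of $G_n$.

Finally, a pair $(m,d)\in M\times G_n$ is \emph{admissible} if every
coloring $\chi$ of $Q\times G_n$ satisfies
\[
  \chi(q,g)=\chi(q',g)\iff\chi(qm,g+d)=\chi(q'm,g+d)
\]
for all $g\in G_n$ and $q,q'\in\dom(m)$. All pairs
$(\varphi(u),\eta_n(u))$ are admissible.

\begin{lemma}\label{lem:paths}
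Let $\cA$ be $n$-separable. Label the edges $e$ of a finite graph with
elements $\ell(e)\in M$ and its vertices $s$ with elements $g_s\in G_n$,
in such a way that $(\ell(e),g_t-g_s)$ is admissible for every edge
$e\colon s\to t$. If $p$ and $p'$ are paths with the same endpoints and
$p\equiv_{\I}p'$, then $\ell(p)=\ell(p')$.
\end{lemma}

\begin{proof}
For a coloring $\chi$ and an edge $e\colon s\to t$, admissibility says
that
\[
  \theta_\chi(e)\colon\ \chi(q,g_s)\mapsto\chi(q\ell(e),g_t)
  \qquad(q\in\dom(\ell(e)))
\]
is a well-defined element of $I_3$. By hypothesis
$\theta_\chi(p)=\theta_\chi(p')$. Let the paths lead from $o$ to $o'$
and let $q\in\dom(\ell(p))$. Then $\theta_\chi(p)$ maps $\chi(q,g_o)$ to
$\chi(q\ell(p),g_{o'})$. By symmetry, it suffices to show that
$q\ell(p')$ is defined and equal to $q\ell(p)$.

If it is defined, then $q\ell(p)$ and $q\ell(p')$ have the same color at
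$g_{o'}$ under every coloring. By separability they are equal.

Suppose it is undefined. Write $p'=p_1ep_2$ where $r=q\ell(p_1)$ is
defined and lies outside $\dom(\ell(e))$, and let $s$ be the source of
$e$. Write $\ell(e)=\varphi(uau')$ where $ru$ is defined and lies
outside $\dom(a)$. Choose $\chi$ such that
$\chi(ru,g_s+u)\notin\chi(\dom(a),g_s+u)$. Every
$r'\in\dom(\ell(e))$ satisfies $r'u\in\dom(a)$, and hence
$\chi(r',g_s)\neq\chi(r,g_s)$ by~\eqref{eq:col}. Thus $\theta_\chi(e)$
is undefined at $\chi(r,g_s)$, and $\theta_\chi(p')$ is undefined at
$\chi(q,g_o)$. This is a contradiction.
\end{proof}

\begin{lemma}\label{lem:suff}
If $\cA$ is $n$-separable for some $n\ge1$, then $M\in\I\ast\Ab$. If
$\cA$ is $0$-separable, then $M$ passes $(\Sigma_3,\Ab)$.
\end{lemma}

\begin{proof}
For the first statement, apply Lemma~\ref{lem:paths} to the graph with
vertex set $G_n$ and edges $(g,a)\colon g\to g+a$ labeled $\varphi(a)$.
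The word $u^{\eta_n}$ is a path from $0$ to $\eta_n(u)$, so we obtain
condition (3) of Lemma~\ref{lem:wreath}.

Now let $n=0$. For a word $u$, let $Y$ be the set of images under
$\varphi$ of its prefixes. Let $\Lambda_Y$ be the subgroup of $\Z^A$
generated by the vectors $\eta_0(c)$ such that $y\varphi(c)=y$ for some
$y\in Y$, and put $C(u)=\eta_0(u)+\Lambda_Y$. Repeatedly deleting the
factor between two prefixes with the same image shortens $u$ to fewer
than $|M|$ letters, and it changes $\eta_0(u)$ only by elements of
$\Lambda_Y$. So there are finitely many cosets $C(u)$.

We claim that $(\varphi(u),d)$ is admissible for all $d\in C(u)$. Fix a
coloring $\chi$ and states $q,q'\in\dom(\varphi(u))$. For $y\in Y$, let
$E_y(g)$ be the truth value of $\chi(qy,g)=\chi(q'y,g)$. If $u_1$ is a
prefix of $u$ with image $y$, then $E_1(g)=E_y(g+u_1)$. If
$y\varphi(c)=y$, then $E_y(g)=E_y(g+c)$. Therefore $E_1$ is invariant
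under $\Lambda_Y$, and $E_1(g)=E_{\varphi(u)}(g+d)$ for all $d\in C(u)$.
This proves the claim.

Let $\ell$ be an $\Ab$-consistent labeling of a finite graph. For each
$k$, choose words $w_e$ which witness consistency for $\eta_{k!}$. The
same family of cosets $C_e=C(w_e)$ occurs for infinitely many $k$. The
conditions
\[
  g_t-g_s\in C_e\qquad\text{for every edge } e\colon s\to t
\]
form a finite system of linear equations over $\Z$, once we add unknown
coefficients for generators of the subgroups involved. This system is
solvable modulo every positive integer. By the Smith normal form, it is
solvable over $\Z$. By the claim, Lemma~\ref{lem:paths} applies to a
solution, and it yields $\ell(p)=\ell(p')$ for the identities of
$\Sigma_3$.
\end{proof}

For the converse, we first observe that if $n\ge1$, then every path of
the cover can be continued to a closed path: close it in $\cA$ and run
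through the result $n$ times. Consequently, the set of points reachable
from a given point is strongly connected, and it is closed under
following transitions backwards.

\begin{lemma}\label{lem:nec}
Suppose that $M\in\I\dast\Ab$. Let $r$ be a state and let $z$ be a word
such that $rz$ is undefined. Then there exist $n\ge1$ and a coloring
$\chi$ of the set $D\subseteq Q\times G_n$ of points reachable from
$(r,0)$, such that $\chi(r,0)\neq\chi(q,0)$ whenever $(q,0)\in D$ and
$qz=q$.
\end{lemma}

\begin{proof}
Let $\eta=\eta_n$ satisfy condition (3) of Lemma~\ref{lem:wreath}, and
write $[u]$ for the $\equiv_{\I}$-class of $u^\eta$. On the words with
$\eta(u)=0$, the map $u\mapsto[u]$ is a morphism into a finite monoid.
Let $R$ be the monoid of all $u$ with $ru=r$ and $\eta(u)=0$. Choose
$u_0\in R$ such that $e=[u_0]$ is an idempotent of the minimal ideal of
$[R]$. Choose a positive multiple $k$ of $n$ such that $f=[z^k]$ is
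idempotent.

The words $u_0$ and $u_0z^k$ act differently on $r$, so $e\neq ef$. Let
$\theta\colon(G_n\times A)^*\to I_3$ be a morphism with
$\theta(e)\neq\theta(e)\theta(f)$, and let $K=\dom(\theta(e))$. Since
$\theta(e)$ and $\theta(f)$ are partial identities, we have
\begin{equation}\label{eq:K}
  K\not\subseteq\dom(\theta(f)).
\end{equation}
For $u\in R$, the element $e[u]e$ lies in the maximal subgroup at $e$.
Hence $\theta(u^\eta)$ is defined on all of $K$ and permutes $K$.

For $(q,g)\in D$, choose a word $u$ leading from $(r,0)$ to $(q,g)$ and
set $\chi(q,g)=K\theta(u^\eta)$. To see that the choice is irrelevant,
fix a word $u'$ leading from $(q,g)$ to $(r,0)$. Then
$\theta((uu')^\eta)=\theta(u^\eta)\kappa$, where $\kappa\in I_3$ depends
only on $g$ and $u'$. This product permutes $K$. So $\theta(u^\eta)$ is
defined on all of $K$, and $K\theta(u^\eta)=K\kappa^{-1}$.

The values of $\chi$ are subsets of size $|K|$ of a three-element set.
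There are at most three such subsets, and we regard them as colors. If
$q\in\dom(a)$, then the injection $\theta(g,a)$ is defined on all of
$\chi(q,g)$ and maps it onto $\chi(qa,g+a)$. This gives~\eqref{eq:col}.
Finally, if $(q,0)\in D$ and $qz=q$, then $\theta(f)$ is defined on all
of $\chi(q,0)$. By~\eqref{eq:K}, this set differs from $K=\chi(r,0)$.
\end{proof}

\subsection{Proof of Proposition~\ref{prp:main}}

Condition~\eqref{eq:col} says that letters transport one bit for each
pair of states, namely whether the two colors differ. We use these bits
as Boolean variables.

\paragraph{The constraints.}
There are two variables $\tau^+$ and $\tau^-$ for each tile $\tau$, and
three \emph{global} variables $\vT$, $\vS$ and $\vE$ (for true, strict
and escape). An \emph{assignment} $\sigma$ gives each variable $X$ a
truth value $\sigma(X,x)$ at each $x\in\Z^2$, and this value does not
depend on $x$ if $X$ is global. For $i\in\{0,1,2\}$, the \emph{literal}
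$X[i]$ has the value $\sigma(X,x+\delta_i)$ at $x$. We write $X$ for
$X[0]$. A \emph{solution} is an assignment in which $\vT$ is true and
the following constraints hold at every point:
\begin{itemize}
\item the \emph{exclusions} $\neg(\vS\wedge\vE)$ and
  $\neg(\tau^+\wedge\tau^-)$ for $\tau\in\cT$;
\item the \emph{clauses} $\vE\vee\bigvee_{\tau\in\cT}\tau^+$ and
  $\vE\vee\tau_1^-\vee\tau_2^-[i]$ for $i\in\{1,2\}$ and
  $(\tau_1,\tau_2)\in F_i$.
\end{itemize}
In a solution with $\vS$ true, the variable $\vE$ is false. Placing at
each point the first tile $\tau$ for which $\tau^+$ is true then gives a
tiling, which is periodic if the solution is. Conversely, a tiling of
period $m$ gives a solution $\sigma^0$ of period $m$ with $\vS$ true:
let $\tau^+$ hold where $\tau$ is placed, and $\tau^-$ elsewhere.

There are also two constant solutions. In $\sigma^+$ the true variables
are $\vT$, $\vE$ and all $\tau^+$. In $\sigma^-$ they are $\vT$, $\vE$
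and all $\tau^-$.

\paragraph{The gadgets.}
Each constraint has a \emph{gadget}, a graph whose edges are labeled
with literals. For an exclusion $\neg(X\wedge Y)$, it is the complete
graph on $v_1,v_2,v_3,v_4$, where $v_1v_2$ is labeled $X$, $v_3v_4$ is
labeled $Y$, and the other four edges are labeled $\vT$. For a clause,
it is a cycle with one edge labeled $\vT$ and one edge for each literal
of the clause. Give truth values to the literals of a constraint, and
let $\vT$ be true. Then:
\begin{quote}
$(*)$ The constraint holds if and only if the vertices of its gadget can
be given three colors such that an edge has ends of different colors
exactly when its label is true.
\end{quote}
For an exclusion, the sets $\{v_1,v_2\}$ and $\{v_3,v_4\}$ must use
disjoint sets of colors, and this is possible unless both need two. For
a clause, a cycle cannot have exactly one edge with ends of different
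colors. If at least two labels are true, then contracting the false
edges leaves a cycle of length at least two, which has a proper
three-coloring.

\paragraph{The automaton.}
The states of $\cA$ are partitioned into \emph{blocks}. The vertex set
of each gadget is a block. Every other block is an ordered pair of two
new states, and is either the \emph{hub} $H_X$ of a variable $X$ or one
of the \emph{relays} introduced below. An \emph{arc} is an edge of a
gadget with one of its two orientations. A transition from a pair
$(q_1,q_2)$ to a pair $(r_1,r_2)$ stands for the two transitions
$q_1\to r_1$ and $q_2\to r_2$ with the same letter.

We start with two letters $h_1,h_2$, and we let $h_0$ be the empty word.
\begin{itemize}
\item For each arc $\alpha$, with label $X[i]$, we take new letters
  $a_\alpha$ and $b_\alpha$ and add transitions
  $\alpha\xrightarrow{a_\alpha}H_X\xrightarrow{b_\alpha}\alpha$. We put
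  $w_\alpha=a_\alpha h_i$.
\item For each variable $X$, let $W_X$ consist of the words $w_\alpha$
  for \emph{all} arcs $\alpha$, together with $h_1$ and $h_2$ if $X$ is
  global. For each $w\in W_X$ we add a circuit of $|w|$ new relays,
  which reads $w$ from its first relay. We add a transition from $H_X$
  to this first relay and a transition back, each with a new letter.
\end{itemize}
The letters other than $h_1$, $h_2$ and the $a_\alpha$ are called
\emph{plain}. A plain letter labels a single transition between pairs.
For every letter, the source pairs of its transitions lie in distinct
blocks, and so do the target pairs. Hence the letters are partial
injections, and the domain of a letter contains at most two states of
each block.

Both orientations of an edge are arcs. So its two ends and the two
states of the corresponding hub are connected by transitions with
letters $a_\alpha$, if we ignore directions. Every gadget is connected
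and has an edge labeled $\vT$, and every variable occurs in some gadget.
Therefore:
\begin{quote}
$(**)$ All gadget states and hub states are connected by transitions
with letters $a_\alpha$, followed in either direction.
\end{quote}
The relays are attached to the hubs and every transition lies on a
closed path. Thus $\cA$ is strongly connected. We let $M$ be its
transition monoid, which is computable from $\cT$.

Given a coloring, we say that a pair of states is \emph{split} at $g$ if
its two states have different colors at $g$.

\paragraph{From membership to a periodic tiling.}
Suppose that $M\in\I\dast\Ab$. In the gadget of $\neg(\vS\wedge\vE)$,
let $r=v_2$, let $\beta$ be the arc $(v_1,v_3)$, and let
$z=a_\beta b_\beta$. Then $z$ fixes $v_1$ and $v_3$ and is undefined at
$r$. Let $n$, $D$ and $\chi$ be given by Lemma~\ref{lem:nec}, and let
$\Lambda$ be the subgroup of $G_n$ generated by $h_1$, $h_2$ and all
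$a_\alpha$.

If $c$ labels a closed path anywhere in $\cA$ and $(q,g)\in D$, then
$(q,g+c)\in D$. Indeed, we can walk from $q$ to that path, follow it,
and retrace our first steps backwards. The words $w_\alpha$, $h_1$ and
$h_2$ label closed paths and generate the finite group $\Lambda$. So $D$
is invariant under $\Lambda$. By $(**)$, it contains $(q,g)$ for every
gadget state or hub state $q$ and every $g\in\Lambda$.

For $g\in\Lambda$, let $\hat\sigma(X,g)$ be true if $H_X$ is split at
$g$. Let $w\in W_X$ and let $c$ be the plain letter from $H_X$ to the
first relay of the corresponding circuit. By~\eqref{eq:col}, the
following are equivalent: $H_X$ is split at $g$; the relay is split at
$g+c$; the relay is split at $g+c+w$; $H_X$ is split at $g+w$. Hence
\begin{equation}\label{eq:inv}
  \hat\sigma(X,g)=\hat\sigma(X,g+w)\qquad\text{for all } w\in W_X.
\end{equation}
Now let $\alpha$ be an arc with label $X[i]$. It is split at $g$ if and
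only if $\hat\sigma(X,g+a_\alpha)$ is true. By~\eqref{eq:inv} with
$w=w_\alpha$, this value equals $\hat\sigma(X,g-h_i)$.

For $x=(x_1,x_2)\in\Z^2$, put $g_x=-x_1h_1-x_2h_2$ and
$\sigma(X,x)=\hat\sigma(X,g_x)$. Global variables are constant
by~\eqref{eq:inv}, so $\sigma$ is an assignment, and it has period $n$.
We have just seen that an arc is split at $g_x$ exactly when its label
is true at $x$. By Lemma~\ref{lem:nec}, the edges $v_2v_1$ and $v_2v_3$
are split at $0$. Thus $\vS$ and $\vT$ are true. By $(*)$, $\sigma$ is a
solution, and $\cT$ has a periodic tiling.

\paragraph{From solutions to colorings.}
Suppose that $\cT$ has a tiling of period $m\ge0$, and let $n=6m$. Let
$\sigma$ be one of $\sigma^0$, $\sigma^+$, $\sigma^-$, viewed as an
assignment on $(\Z/m\Z)^2$. Define a morphism
$\rho\colon G_n\to(\Z/m\Z)^2$ as follows. We set
$\rho(h_i)=-\delta_i$. If $\alpha$ has label $X[i]$, we set
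$\rho(a_\alpha)=\delta_i$ and $\rho(b_\alpha)=-\delta_i$. All other
letters are mapped to $0$. Note that $\rho(w_\alpha)=0$. We construct a
coloring $\chi$ of $Q\times G_n$ in three steps.

First, we color the gadgets and hubs at $g$ in a way that depends only
on $\rho(g)$. The hub $H_X$ is split if and only if $X$ is true at
$\rho(g)$. An edge of a gadget is split if and only if its label is true
at $\rho(g)$. This is possible by $(*)$.

Second, we choose permutations $\pi(g,a)$ of the colors for the letters
$a$ which are not plain. For $h_1$ and $h_2$ we take the identity. Let
$\alpha$ have label $X[i]$. Each of the pairs $\alpha$ at $g$ and $H_X$
at $g+a_\alpha$ is split exactly when $\sigma(X,\rho(g)+\delta_i)$ is
true. So some permutation $\pi(g,a_\alpha)$ maps the colors of the first
pair to those of the second. We choose it as a function of $\rho(g)$.

Third, we color the relays of the circuit for $X$ and $w\in W_X$.
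Following this circuit in the cover partitions the copies of its relays
into \emph{orbits}. An orbit closes after exactly $n$ rounds if $n\ge1$,
and it is a two-sided infinite path if $n=0$. The value
$\sigma(X,\rho(g))$ is the same for all positions $g$ of the first relay
on one orbit, because $\rho(w)=0$ or $X$ is global. We color one member
of the orbit so that it is split exactly when this value is true, and we
propagate its colors along the orbit with the permutations $\pi$. Every
round applies the same permutation. Its order divides $6$, and $6$
divides $n$, so the propagation is consistent.

If $a$ is not plain, then $\chi(qa,g+a)=\chi(q,g)\,\pi(g,a)$ for all
$q\in\dom(a)$, and \eqref{eq:col} follows. A plain letter $a$ has one
source pair and one target pair, one of which is a hub $H_X$. By the
definition of $\rho$, each of the source at $g$ and the target at $g+a$
is split exactly when $\sigma(X,\rho(g))$ is true. So \eqref{eq:col}
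holds in this case too, and $\chi$ is a coloring.

In this construction, \emph{the colors of the blocks at $0$ can be
permuted independently of one another}. For gadgets and hubs this is a
choice in the first step. For relays it is a choice in the third step,
since an orbit has at most one member at position $0$. Indeed, this is
trivial if $|w|=1$. If $w=a_\alpha h_i$ with $i\neq0$, then the
positions of the two relays on an orbit differ by $a_\alpha$ plus a
multiple of $a_\alpha+h_i$, which is nonzero because $n\neq1$.

\paragraph{Separating the states.}
We claim that, for each state $q$, the choices above can be made such
that the color of $q$ at $0$ occurs nowhere else in its block. Observe
that every variable is true everywhere in at least one of $\sigma^0$,
$\sigma^+$, $\sigma^-$.
\begin{itemize}
\item If $q$ is in the hub of $X$ or in one of its relays, use a
  solution in which $X$ is true everywhere.
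\item If $q$ is in the gadget of an exclusion, then exactly one edge at
  $q$ is not labeled $\vT$. Use a solution in which its label is true
  everywhere.
\item If $q$ is in the gadget of a clause, then all labels of this cycle
  are true in $\sigma^+$ or all are true in $\sigma^-$. Give one color
  to $q$, and alternate the other two along the remaining path.
\end{itemize}
Now let $U$ be a singleton or the domain of a letter, with $q\notin U$.
Each of the other blocks contains at most two states of $U$, so we can
permute its colors at $0$ until these states avoid the color of $q$.
Then $\chi(q,0)\notin\chi(U,0)$. We have shown that $\cA$ is
$6m$-separable.

\paragraph{End of the proof.}
If $\cT$ has a periodic tiling, we take $m\ge1$, and
Lemma~\ref{lem:suff} gives $M\in\I\ast\Ab=\I\dast\Ab$. The converse was
shown above. If $\cT$ has any tiling, we take $m=0$, and
Lemma~\ref{lem:suff} shows that $M$ passes $(\Sigma_3,\Ab)$. \qed

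\subsection{Proof of Theorem~\ref{thm:basis}\,(2)}\label{sec:groups}

The idea is that two long paths in a finite group can use the same edges
without having any long factor in common. No single finite graph can
account for this in all groups.

Let $\V_0$ be the pseudovariety defined by the identities
\begin{equation}\label{eq:V0}
  x^3\,P\,x^3\,P'\,x^3=x^4\,P\,x^3\,P'\,x^3,
\end{equation}
where $P$ and $P'$ are words containing the same variables. Taking both
empty shows that its members are aperiodic. Let $\Sigma_0$ be the set of
path identities of the form~\eqref{eq:V0}, where $x$ is a loop edge and
$P,P'$ are closed paths at its vertex which use the same edges.

Then $\Sigma_0$ is a basis of $g\V_0$. It clearly holds in $g\V_0$.
Conversely, a finite category divides the monoid formed by its arrows, a
new identity, and a zero for the undefined products. Evaluate
\eqref{eq:V0} in this monoid. The two sides agree if $x$ is mapped to
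the new identity or if both are zero. Otherwise, erasing the variables
mapped to the new identity leaves an instance of $\Sigma_0$. So if the
category satisfies $\Sigma_0$, then this monoid is in $\V_0$.

Let $A=\{a,b,c,d\}$, and let $L$ be the regular language of all words
$y_0u_1y_1u_2y_2$ such that
\begin{itemize}
\item $y_0,y_1,y_2\in\{c,d\}^+$, and $cd$ occurs at most three times in
  $y_0$;
\item $u_1\in\{a,b\}^+$ has no factor $aa$;
\item $u_2\in\{a,b\}^+$ has no factor $bb$ and no factor $bab$.
\end{itemize}
Let $\varphi\colon A^*\to M$ be its syntactic morphism, and let $\HH$ be
a pseudovariety of groups containing cyclic groups of unbounded order.
By Lemmas~\ref{lem:wreath} and~\ref{lem:pass}, the following two facts
prove the theorem.

\paragraph{$M$ is not in $\V_0\dast\HH$.}
Let $\eta\colon A^*\to G$ be a morphism into a finite group, let $K$ be
the subgroup generated by $\eta(a)$ and $\eta(b)$, and let
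$y=c^{|G|}d^{|G|}$. The image of each of the sets $\{b,ab\}$ and
$\{aab,aaab\}$ generates $K$ as a monoid. With words from either set we
can thus move from any element of $K$ to any other. Hence there are
$u_1\in\{b,ab\}^+$ and $u_2\in\{aab,aaab\}^+$ with
$\eta(u_1)=\eta(u_2)=1$, such that each of $u_1^\eta$ and $u_2^\eta$
uses exactly the letters of $K\times\{a,b\}$. Let
\[
  u=y^3u_1y^3u_2y^3\qquad\text{and}\qquad v=y^4u_1y^3u_2y^3 .
\]
Then $\eta(u)=\eta(v)$, and $u^\eta\equiv_{\V_0}v^\eta$
by~\eqref{eq:V0}. But $u\in L$ and $v\notin L$. So condition (3) of
Lemma~\ref{lem:wreath} fails for every $\eta$.

\paragraph{$M$ passes $(\Sigma_0,\HH)$.}
Consider an identity~\eqref{eq:V0} of $\Sigma_0$ and an $\HH$-consistent
labeling of its graph. Choose $n>3|P|$ with $\Z/n\Z\in\HH$, and let
$\eta$ count the letters from $\{a,b\}$ modulo $n$. Take words $w_e$
which witness consistency for $\eta$, and let $\bar x$, $\bar P$,
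$\bar P'$ be the words they spell along $x$, $P$, $P'$. Since $P$ is
closed, $\eta(\bar P)=0$. We must show that
\[
  u=\bar x^3\bar P\bar x^3\bar P'\bar x^3\qquad\text{and}\qquad
  v=\bar x^4\bar P\bar x^3\bar P'\bar x^3
\]
are syntactically equivalent. Suppose instead that exactly one of $sut$
and $svt$ lies in $L$, for some words $s,t$. Then $\bar x$ is nonempty.

If $\bar x$ has letters from both $\{a,b\}$ and $\{c,d\}$, then both
words switch between these alphabets at least nine times, and neither is
in $L$. If $\bar x$ lies in $\{a,b\}^+$, $c^+$ or $d^+$, then replacing
$\bar x^3$ with $\bar x^4$ changes one maximal factor over $\{a,b\}$ or
$\{c,d\}$. That factor keeps its set of factors of length at most three
and its number of occurrences of $cd$, so membership in $L$ is
unchanged.

Hence $\bar x\in\{c,d\}^+$ contains both letters, and $\bar x^3$
contains $cd$ at least twice. The only condition of $L$ that the extra
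copy of $\bar x$ can affect is the bound on $y_0$. Therefore
$sut=y_0u_1y_1u_2y_2$ is in $L$, and the first displayed factor
$\bar x^3$ lies in $y_0$. The second does not, since $y_0$ would then
contain $cd$ four times. So $\bar P$ contains $u_1$. As $P$ and $P'$ use
the same edges, $\bar P'$ also contains a letter from $\{a,b\}$. It
follows that the second and third factors $\bar x^3$ lie in $y_1$ and
$y_2$, respectively. Thus erasing $c$ and $d$ turns $\bar P$ into $u_1$
and $\bar P'$ into $u_2$.

For each edge $e$ of $P$, erasing $c$ and $d$ from $w_e$ therefore
leaves a common factor of $u_1$ and $u_2$. Such a factor avoids $aa$,
$bb$ and $bab$, so it has at most three letters. We obtain
$1\le|u_1|\le3|P|<n$, which contradicts $\eta(\bar P)=0$. \qed

%%%%%%%%%%%%
\section{Conclusion}

We proved that the semidirect product and the block product of a
finitely generated pseudovariety with the abelian groups can be
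undecidable. Hence no condition on the two factors which is met by $\I$
and $\Ab$, and in particular neither tameness nor hyperdecidability,
guarantees that a product is decidable. The Almeida--Weil basis theorem
is false without additional hypotheses, even when the right factor is
$\GG$. Positive results on iterated products, such as the one of
Kufleitner and Weil~\cite{KW12}, have to use more specific properties of
the factors.

Several questions are left open. Both of our counterexamples have groups
as the right factor, and we do not know whether the basis theorem holds
when the right factor is the pseudovariety of all aperiodic monoids. For
$\GG$ we refuted the basis theorem but obtained no undecidability
result. It would be interesting to know whether $\V\ast\GG$ is decidable
for every finitely generated $\V$, and whether Theorem~\ref{thm:main}
remains true with two points in place of three.

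\end{document}
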